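\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The size of the wave speed in the symmetric Lotka-Volterra system under strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of the bistable front of the symmetric Lotka-Volterra competition-diffusion system up to an absolute factor. For every competition intensity $k>1$ and every diffusion ratio $d>0$, the speed equals $\lambda(1-d)\sqrt{1-1/k}/\max\{1,\sqrt d\}$ with $1/30<\lambda\le1$. This is a quantitative form of the ``Unity is not strength'' theorem, which gives only the sign. We also prove that the absolute value of the speed is less than $\sigma_*\max\{1,\sqrt d\}$, where $\sigma_*\approx0.36$ is the speed of a logistic semi-wave, and that this constant is optimal. The main step is an exact formula that expresses the speed as $1-d$ times a quotient of two positive integrals.
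\end{abstract}

\section{Introduction}
We consider two populations governed by
\begin{equation}\label{model}
\left\{
\begin{array}{llll}
u_t=u_{xx}+u(1-u-kv)&\text{in}&(0,\infty)\times\R,\\
v_t=dv_{xx}+v(1-v-ku)&\text{in}&(0,\infty)\times\R,
\end{array}\right.
\end{equation}
where $k>1$ and $d>0$. Both states $(1,0)$ and $(0,1)$ are stable, and mobility is the only trait that distinguishes the species. Any displacement of one by the other is therefore an effect of dispersal.

This displacement is described by a monotone front $(u,v)=(U,V)(x-ct)$, that is, by a solution of
\begin{equation}\label{front}
\begin{gathered}
U''+cU'+U(1-U-kV)=0,\qquad dV''+cV'+V(1-V-kU)=0,\\
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V'.
\end{gathered}
\end{equation}
Such a front exists for exactly one speed $c=c_{k,d}$. Kenne \cite{K1} proved that
\begin{equation}\label{sign}
\sign c_{k,d}=\sign(1-d),
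\end{equation}
so that the more mobile species always gains ground. This is the ``Unity is not strength'' theorem conjectured in \cite{Gi}.

The sign does not tell us on which time scale the invasion takes place. It does not exclude, for instance, that the front is almost at rest for some $d$ far from $1$ and some $k$ far from $1$. We are thus led to the question:

\textit{How fast does the faster diffuser advance, as a function of $k$ and $d$?}

Our main result answers it up to a factor that is independent of both parameters.

\begin{theorem}\label{main}
For every $k>1$ we have $c_{k,1}=0$, and for every $d>0$ with $d\ne1$,
\begin{equation}\label{mainformula}
c_{k,d}=\lambda(k,d)\,\frac{1-d}{\max\{1,\sqrt d\}}\,\sqrt{1-\frac1k},
\qquad\text{where}\qquad \frac1{30}<\lambda(k,d)\le1 .
\end{equation}
\end{theorem}

Our second result involves the unique number $\sigma_*\in(0,2)$ for which the problem
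\begin{equation}\label{semi}
\Phi''-\sigma_*\Phi'+\Phi(1-\Phi)=0\ \text{ on }(0,\infty),\qquad \Phi(0)=0,\quad\Phi'(0)=\sigma_*,\quad\Phi(+\infty)=1
\end{equation}
has a solution with $\Phi'>0$; see \cite{DL} and \cite[Proposition 2.1]{BDK}. It is the spreading speed of the logistic equation with a Stefan free boundary when all coefficients equal $1$. Its numerical value, about $0.36$, plays no role in the proofs.

\begin{theorem}\label{optimal}
For every $k>1$ and $d>0$,
\begin{equation}\label{universal}
|c_{k,d}|<\sigma_*\max\{1,\sqrt d\}.
\end{equation}
Moreover,
\begin{equation}\label{limits}
\lim_{k\to\infty,\ d\to0}\lambda(k,d)=\lim_{k\to\infty,\ d\to\infty}\lambda(k,d)=\sigma_*,
\qquad \lim_{k\to1}\ \lim_{d\to1}\lambda(k,d)=\frac1{10}.
\end{equation}
In particular, the constant in \eqref{universal} is optimal. In \eqref{mainformula}, the constant $1/30$ cannot be raised above $1/10$, and the constant $1$ cannot be lowered below $\sigma_*$.
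\end{theorem}

\section{Related works and our contribution}
The front was constructed by Gardner \cite{Ga} and Kan-on \cite{Ka}. The latter obtained the general estimate $-2\sqrt d<c_{k,d}<2$. Most of the subsequent work concerns the direction of propagation. It was found for special parameters through exact solutions \cite{RM}, and in explicit regions through integral identities and comparison functions \cite{GL,MHO,NO}. It was also found in the regimes of large diffusion ratio \cite{ADD}, of large $k$ \cite{GN}, and of $k$ close to $1$ \cite{Ri,CW}. Some of these works give the size of the speed in their own regime. In particular, Girardin and Nadin \cite{GN} characterized its limit as $k\to\infty$ by means of semi-waves, and Risler \cite{Ri} studied its first variation at $d=1$.

The sign problem was settled in 2026. Kenne \cite{K1} proved \eqref{sign} by excluding standing fronts for $d\neq1$ and then arguing by continuity. Ma, Xiao and Zhou \cite{MXZ} and Kenne \cite{K2} described the zero-speed set for unequal competition coefficients and growth rates, and \cite{MXZ2} represents this set by a limit of Gaussian integrals. It is also shown in \cite{K2} that $c_{k,d}$ decreases in $d$ on $[1,\infty)$. These results are qualitative as far as nonzero speeds are concerned. To our knowledge, no explicit positive lower bound for $|c_{k,d}|$ was available for all $k>1$ and $d\ne1$, nor an upper bound of the right order.

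Theorem \ref{main} provides both, uniformly across the limits $k\to1$, $k\to\infty$, $d\to0$, $d\to1$ and $d\to\infty$. Theorem \ref{optimal} replaces Kan-on's constant $2$ by the best one. Our starting point is the identity used in \cite{K1,MXZ} to exclude standing fronts, which builds on moment identities of Guo and Lin \cite{GL}. We derive it for moving fronts. The coefficient of the speed is then the integral of a quadratic form in $(U',V')$ which need not be positive definite. The key point is that this integral is positive and can be estimated from both sides. This also proves \eqref{sign} again, without a continuation argument.

Section \ref{s:formula} contains the formula for the speed. The lower bound is proved in Section \ref{s:lower}, and three upper bounds in Section \ref{s:upper}. They are assembled in Section \ref{s:proof}. A comparison lemma is deferred to the appendix.

\section{An exact formula for the wave speed}\label{s:formula}
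We use the following known facts; see \cite[Theorem 2.1]{Ka} and \cite[Theorems 3.1 and 3.2, Lemma 3.3, Proposition 5.2]{K1}.

\begin{theorem}\label{known}
Let $k>1$ and $d>0$. Problem \eqref{front} is solvable for a unique speed $c_{k,d}$, and its solution is unique up to translation. It is smooth, satisfies $0<U,V<1$, and converges exponentially to its limits together with all its derivatives. When it is normalized by $U(0)=1/2$, its difference with a fixed front depends continuously on $(k,d)$ in $H^2(\R)^2$. Finally, $c_{k,d}=-\sqrt d\,c_{k,1/d}$.
\end{theorem}

\subsubsection*{Notations}
By the last relation, $\lambda(k,d)=\lambda(k,1/d)$, and it is enough to treat $d\ge1$. We set
\[
\delta=\frac1d\in(0,1],\qquad\sigma=-\frac{c_{k,d}}{\sqrt d}=c_{k,\delta},\qquad\eps=k-1,\qquad\nu=\sqrt{1-\frac1k},
\]
so that $\lambda=\sigma/((1-\delta)\nu)$. From now on, $(U,V)$ stands for the rescaled profile $(U,V)(\sqrt d\,\xi)$, and
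\[
\begin{gathered}
a=-U',\qquad b=V',\qquad W=1-U-V,\qquad z=V-U,\qquad P=\delta a+b,\\
f=1-U-kV=W-\eps V,\qquad g=1-V-kU=W-\eps U.
\end{gathered}
\]
Then $a,b>0$, and the front equations read
\begin{equation}\label{ab}
\delta a'=\sigma a+Uf,\qquad b'=\sigma b-Vg .
\end{equation}
Adding them gives an equation in which $k$ does not appear:
\begin{equation}\label{P}
P'=\sigma z'-zW,\qquad\text{where}\quad z'=a+b,\quad W'=a-b.
\end{equation}
The function $z$ increases from $-1$ to $1$, and $0<P\le z'$. Integrals without limits are over $\R$ with respect to $\xi$, and $\|\cdot\|$ is the norm of $L^2(\R)$. We put
\[
X=\int a^2,\qquad Y=\int b^2,\qquad Z=\int ab,\qquad E=\frac12\int W^2b,
\]
\[
M=\int Pz'-\frac{1+\delta}k(X+Y),\qquad N=\delta X+Y+2Z=\int Pz'+(1-\delta)Z .
\]

The main result of this section is the following.

\begin{theorem}\label{formula}
For all $k>1$ and $\delta\in(0,1]$, we have $E>0$ and
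\begin{equation}\label{eq:formula}
\sigma=(1-\delta)\frac EM,\qquad \nu^2(\delta X+Y)<M\le\nu^2N .
\end{equation}
\end{theorem}

Its proof requires two lemmas.

\begin{lemma}\label{moments}
We have $E>0$ and
\begin{gather}
\int W^2a=\int W^2b=-\int zWW'=2E,\label{E}\\
k\int UVa=\frac16+\sigma X,\qquad k\int UVb=\frac16-\sigma Y,\label{mom}\\
\int Wb=E+\frac{\nu^2}3-\frac\sigma k(X-Y).\label{area}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{E} follow from $\int W^2W'=0$ and $-\int zWW'=\frac12\int W^2z'$. To get \eqref{mom}, multiply the equations \eqref{ab} by $a$ and $b$ respectively and integrate. Since $\int U(1-U)a=\int V(1-V)b=1/6$, we deduce
\[
\int UWa=\frac{\nu^2}6-\frac{\sigma X}k,\qquad\int VWb=\frac{\nu^2}6+\frac{\sigma Y}k .
\]
At least one of these numbers is positive, so $W\not\equiv0$ and $E>0$. Next, $\int UWW'=\frac12\int W^2a=E$, whence $\int UWb=\int UWa-E$. Writing $\int Wb=\int W(U+V+W)b$ now gives \eqref{area}.
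\end{proof}

The next lemma is the source of positivity. Integrals weighted by negative powers of $U$ and $V$ were used for standing fronts in \cite[Section 2]{K2}, to bound the zero-speed threshold.

\begin{lemma}\label{key}
We have $X<kZ$ and $Y<kZ$.
\end{lemma}

\begin{proof}
The functions $U$ and $V$ are positive solutions of linear equations with bounded coefficients. By the Harnack inequality, $a/U$ and $b/V$ are bounded, and by \eqref{ab} so are $a'/U$ and $b'/V$. This justifies the integrations by parts
\[
\int\frac{aa'}U=-\frac12\int\frac{a^3}{U^2},\qquad\int\frac{bb'}V=\frac12\int\frac{b^3}{V^2}.
\]
Since $\int Va=\int Ub$, the numbers $\int fa=\frac12-k\int Va$ and $\int gb=\frac12-k\int Ub$ have a common value $\Gamma$. Taking $f$ and $g$ from \eqref{ab}, we find
\[
\Gamma=-\frac\delta2\int\frac{a^3}{U^2}-\sigma\int\frac{a^2}U=-\frac12\int\frac{b^3}{V^2}+\sigma\int\frac{b^2}V .
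\]
Thus $\Gamma<0$, whatever the sign of $\sigma$.

From $f'=a-kb$ and $g'=ka-b$ we get $kZ-X=\int a'f$ and $kZ-Y=-\int b'g$. In each product, either factor can be eliminated by means of \eqref{ab}. This yields
\begin{align*}
kZ-X&=\delta\int\frac{(a')^2}U+\frac\sigma2\int\frac{a^3}{U^2}=\frac1\delta\Big(\int Uf^2+\sigma\Gamma\Big),\\
kZ-Y&=\int Vg^2-\sigma\Gamma=\int\frac{(b')^2}V-\frac\sigma2\int\frac{b^3}{V^2}.
\end{align*}
On each line, the first expression is positive if $\sigma\ge0$ and the second is positive if $\sigma\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Multiplying \eqref{P} by $P$ gives $\sigma\int Pz'=\int zWP$. Since $z^2=(1-W)^2-4UV$, we obtain from \eqref{mom}
\[
\int zWz'=-\frac12\int z^2W'=2\int UV(a-b)=\frac{2\sigma}k(X+Y).
\]
As $P=\frac{1+\delta}2z'-\frac{1-\delta}2W'$, this and \eqref{E} give
\[
\sigma\int Pz'=\frac{(1+\delta)\sigma}k(X+Y)+(1-\delta)E,
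\]
that is, $\sigma M=(1-\delta)E$. Now $\int Pz'=\delta X+Y+(1+\delta)Z$, so that
\[
M=\nu^2(\delta X+Y)+\Big(Z-\frac Xk\Big)+\delta\Big(Z-\frac Yk\Big).
\]
The last two brackets are positive by Lemma \ref{key}. Their sum is at most $2\nu^2Z$, because $X+Y\ge2Z$. Since $\delta\le1$, both bounds on $M$ follow.
\end{proof}

In particular, $\sigma>0$ for $\delta<1$ and $\sigma=0$ for $\delta=1$.

\begin{remark}
The formula can be checked on the exact front of \cite{RM}, for which $k=11/6$, $d=11/2$ and $U=(1-V)^2$; see \cite[Proposition 5.1]{K1}. One finds $E=1/60$ and $M=\frac9{55}\sqrt{11/12}$. Then \eqref{eq:formula} returns the known speed $c=-\sqrt6/12$, for which $\lambda\approx0.158$.
\end{remark}

\section{The lower bound}\label{s:lower}
In this section we show that the quotient $E/M$ cannot be small.

\begin{theorem}\label{lower}
If $k>1$ and $0<\delta<1$, then $\sigma>(1-\delta)\nu/30$.
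\end{theorem}

\begin{proof}
Suppose that $\sigma\le(1-\delta)\nu/30$, and define $t>0$ by $N=\frac53\nu t^4$. We show that $t\ge1$ and then that $t<1$.

By Lemma \ref{key} and the Cauchy-Schwarz inequality, $X<kZ$ and $Y\ge Z^2/X>Z/k$. Hence $(X-Y)/k\le(1-k^{-2})Z\le2\nu^2Z\le\nu^2N$. Together with \eqref{eq:formula}, this gives
\begin{equation}\label{small}
E\le\frac{\nu^4t^4}{18},\qquad\frac\sigma k(X-Y)\le\frac{\nu^4t^4}{18}.
\end{equation}
Assume that $t<1$. We have $\int Wb\le\sqrt{2E}$, and $s\mapsto\sqrt{2s}-s$ is increasing on $[0,1/2]$. Therefore \eqref{area} and \eqref{small} imply
\[
\frac{\nu^2}3-\frac{\nu^4t^4}{18}\le\sqrt{2E}-E\le\frac{\nu^2t^2}3-\frac{\nu^4t^4}{18},
\]
which is false. So $t\ge1$.

Let $m=\max P$, $Q=\int|zW|P$ and $L=(1+\delta)^{1/4}\nu t$. Then $\sigma\le L/30$. Since $\int z^2P\le\int z^2z'=2/3$ and $\int W^2P=2(1+\delta)E$, the Cauchy-Schwarz inequality and \eqref{small} give
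\[
Q\le\sqrt{\tfrac43(1+\delta)E}\le\sqrt{\tfrac2{27}}\,L^2\le0.273\,L^2 .
\]
We integrate $(P^2/2)'=\sigma Pz'-zWP$ on each side of a point $\xi$:
\[
\frac{P(\xi)^2}2\le\sigma m(1+z(\xi))+\int_{-\infty}^\xi|zW|P,\qquad\frac{P(\xi)^2}2\le\int_\xi^\infty|zW|P .
\]
Thus $P^2\le Q+\sigma m(1+z)$. It follows that $m\le\sigma+\sqrt{\sigma^2+Q}\le0.56\,L$. By concavity of the square root, it also follows that
\[
\int Pz'\le2\sqrt{Q+\sigma m}\le1.09\,L .
\]
Finally, $Z\le\int Pa\le m$. Altogether,
\[
\frac53\nu t^4=N\le\big(1.09+0.56(1-\delta)\big)L\le(1.65-0.56\,\delta)\Big(1+\frac\delta4\Big)\nu t\le1.65\,\nu t .
\]
Hence $t<1$, a contradiction.
\end{proof}

\section{Upper bounds}\label{s:upper}
We prove three upper bounds for $\sigma$, adapted respectively to small $\delta$, to moderate $k$, and to the remaining parameters. They all use an auxiliary estimate on $W$. For standing fronts, its lower half is \cite[Corollary 4.2]{K1}. Its upper half is in the spirit of the maximum principle of Chen and Hung \cite{CH}.

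\begin{lemma}\label{W}
For all $k>1$ and $\delta\in(0,1]$, we have $0\le W\le\nu^2$ on $\R$.
\end{lemma}

\begin{proof}
By \eqref{ab},
\begin{equation}\label{Weq}
\delta W''=\sigma(a-\delta b)+(U+\delta V)W-(1+\delta)\eps UV .
\end{equation}
At a positive maximum of $W$ we have $a=b$ and $W''\le0$. Since $\sigma\ge0$ and $(1+\delta)UV\le(U+\delta V)(U+V)$, we get $W\le\eps(1-W)$ there, that is, $W\le\nu^2$.

Suppose now that $U+V$ has a maximum $\mu>1$ at $\xi_0$, and let $t_0=V(\xi_0)=\mu-U(\xi_0)$. For $t\in[0,\mu]$, set
\[
\varphi(t)=(\mu-t)(\eps t+\mu-1),\qquad\psi(t)=t\big(\eps(\mu-t)+\mu-1\big).
\]
From $U+V\le\mu$ and \eqref{ab}, we have on $\R$
\begin{equation}\label{ineqs}
\delta a'\ge\sigma a-\varphi(\mu-U),\qquad b'\le\sigma b+\psi(V),
\end{equation}
with equalities at $\xi_0$. At that point $a=b$ and $b'\le a'$, so $\sigma(1-\delta)b(\xi_0)\ge(\varphi+\delta\psi)(t_0)>0$. Hence $\sigma(1-\delta)>0$ and
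\begin{equation}\label{above}
a(\xi_0)=b(\xi_0)\ge B(t_0),\qquad\text{where}\quad B=\frac{\varphi+\delta\psi}{\sigma(1-\delta)}.
\end{equation}
The function $B$ is positive and concave on $[0,\mu]$, and $\sigma B-\varphi=\delta(\sigma B+\psi)$. Put
\[
\theta=\frac{BB_t}{\sigma B+\psi}=\frac{B_t}\sigma\cdot\frac{\varphi+\delta\psi}{\varphi+\psi}.
\]
The last factor is positive. It is also decreasing, because $\varphi/\psi=\big(\eps+\frac{\mu-1}t\big)/\big(\eps+\frac{\mu-1}{\mu-t}\big)$ is decreasing. As $B_t$ decreases too, either $\theta\ge1$ on $[0,t_0]$ or $\theta\le1$ on $[t_0,\mu]$.

In the first case, \eqref{ineqs} shows that $y=b-B(V)$ satisfies $y'\le(\sigma-B_t(V))y$ on $(-\infty,\xi_0]$. Since $y(-\infty)=-B(0)<0$, we get $y(\xi_0)<0$, contrary to \eqref{above}. In the second case, $y=a-B(\mu-U)$ satisfies $\delta y'\ge(\sigma-\delta B_t(\mu-U))y$ on $[\xi_0,\infty)$. By \eqref{above}, $y$ remains nonnegative there, contrary to $y(+\infty)=-B(\mu)<0$. Therefore $W\ge0$.
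\end{proof}

We now take $z$ as the independent variable. With $\chi=P/z'\in(0,1]$, equation \eqref{P} becomes
\begin{equation}\label{Pz}
P_z=\sigma-\frac{zW\chi}P\quad\text{on }(-1,1),\qquad P(\pm1)=0 .
\end{equation}
Similarly, for the semi-wave \eqref{semi} we write $\Phi'=q(\Phi)$. Then $q>0$ on $[0,1)$ and
\begin{equation}\label{q}
q_z=\sigma_*-\frac{z(1-z)}q,\qquad q(0)=\sigma_*,\qquad q(1)=0 .
\end{equation}

\begin{proposition}\label{up1}
We have $q(z)\ge\sigma_*(1-z)$ on $[0,1]$, and $\sigma<\sigma_*\le1/\sqrt6$ for all $k>1$ and $\delta\in(0,1]$.
\end{proposition}

\begin{proof}
Let $y=q/(1-z)$ and $H=y+\sigma_*-z/y$. Then $(1-z)y_z=H$ and $H_z=(1+z/y^2)y_z-1/y$, so $H_z<0$ wherever $H\le0$. If $H\le0$ at some point, then $H$ is bounded above by a negative constant near $z=1$, and $y\to-\infty$. This is impossible. Hence $y$ increases and $q\ge\sigma_*(1-z)$. Multiplying \eqref{q} by $q$ and integrating, we obtain $\frac16=\frac12\sigma_*^2+\sigma_*\int_0^1q\,dz\ge\sigma_*^2$.

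Since $W\ge0$, equation \eqref{Pz} gives
\begin{equation}\label{left}
P(z)\ge\sigma(1+z)\qquad\text{for }-1\le z\le0 .
\end{equation}
Suppose that $\sigma\ge\sigma_*$. Then $P(0)\ge q(0)$. On $(0,1)$ we have $W\chi\le W=1-z-2U<1-z$, so
\[
(P-q)_z>\frac{z(1-z)}{Pq}(P-q).
\]
Thus $P-q$ is positive and increasing on $(0,1)$, although it vanishes at $z=1$. This contradiction proves that $\sigma<\sigma_*$.
\end{proof}

The second bound comes from a comparison function, as in \cite{MHO,NO}. We use the standing front with the same $k$, which keeps the factor $1-\delta$.

\begin{proposition}\label{up2}
For all $k>1$ and $\delta\in(0,1]$, we have $\displaystyle\sigma\le(1-\delta)\,\nu\sqrt{\frac k{2(1+\delta)}}$.
\end{proposition}

\begin{proof}
We first claim that the front with $\delta=1$ and $\sigma=0$ satisfies
\begin{equation}\label{second}
|a'|\le\sqrt\eps\,a,\qquad|b'|\le\sqrt\eps\,b .
\end{equation}
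Differentiating \eqref{ab} gives $a''=(U-f)a-kUb$ and $b''=(V-g)b-kVa$. Consequently, $p=kb+(k-2)a$ solves
\[
p''=(2U+2kV-1)p-2k\eps V(a+b).
\]
If $k\ge2$, then $p>0$. If $k<2$, then $2U+2kV-1\ge1-2W\ge1-2\nu^2>0$, so $p$ has no negative minimum. Hence $p\ge0$ in all cases. Also, $W\ge0$ gives $-f\le\eps(1-U)$. Therefore
\[
a''\le\eps a-Up\le\eps a .
\]
The function $x=a'/a$ thus satisfies $x'\le\eps-x^2$ on $\R$. If $|x|>\sqrt\eps$ at some point, then $x$ blows up at a finite distance, forward or backward. This proves the first inequality in \eqref{second}. The second follows by applying the first to the front $(V,U)(-\xi)$.

Denote this standing front by $(U_1,V_1)$. For a given $\delta$, set
\[
\ell=\sqrt{\frac2{1+\delta}},\qquad\kappa=\ell^2-1=1-\delta\ell^2=\frac{1-\delta}{1+\delta},\qquad s=\frac{\kappa\sqrt\eps}\ell,
\]
and $(\bar U,\bar V)(\xi)=(U_1,V_1)(\ell\xi)$. By \eqref{second},
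\begin{align*}
\delta\bar U''-s\bar U'+\bar U(1-\bar U-k\bar V)&=\kappa\,(-U_1''-\sqrt\eps\,U_1')\ge0,\\
\bar V''-s\bar V'+\bar V(1-\bar V-k\bar U)&=\kappa\,(V_1''-\sqrt\eps\,V_1')\le0 .
\end{align*}
Lemma \ref{comparison} yields $\sigma\le s$. Since $\eps=k\nu^2$, this is the stated bound.
\end{proof}

\begin{proposition}\label{up3}
If $k\ge3$ and $1/2\le\delta\le1$, then $\sigma\le(1-\delta)\nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{key} and Theorem \ref{formula},
\[
\|W'\|^2=X+Y-2Z\le\nu^2(X+Y)\le M/\delta\le2M .
\]
Lemma \ref{key} also gives $(1+\delta)kZ\ge(2-\delta)X+(2\delta-1)Y$, whence
\[
2M-\int Pz'=\delta X+Y+(1+\delta)Z-\frac{2(1+\delta)}k(X+Y)\ge\Big(1-\frac3k\Big)(\delta X+Y)\ge0 .
\]
Multiplying \eqref{P} by $z$ shows that $\int z^2W=\int Pz'$. By Lemma \ref{W}, it follows that $\|zW\|^2\le\nu^2\int Pz'\le2\nu^2M$. Finally, \eqref{E} gives $2E\le\|W'\|\,\|zW\|\le2\nu M$, and we conclude with \eqref{eq:formula}.
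\end{proof}

\section{Proof of Theorems \ref{main} and \ref{optimal}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{formula} gives $c_{k,1}=0$, and Theorem \ref{lower} gives $\lambda>1/30$. It remains to see that $\sigma\le(1-\delta)\nu$.

If $k\le2(1+\delta)$, this follows from Proposition \ref{up2}. If $k>2(1+\delta)$ and $\delta\ge1/2$, then $k>3$ and Proposition \ref{up3} applies. If $k>2(1+\delta)$ and $\delta<1/2$, then
\[
(1-\delta)^2\nu^2\ge\frac{(1-\delta)^2(1+2\delta)}{2(1+\delta)}\ge\frac16,
\]
because the middle term decreases on $[0,1/2]$ and equals $1/6$ at $\delta=1/2$. Proposition \ref{up1} then gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Inequality \eqref{universal} is contained in Proposition \ref{up1}. We prove the limits \eqref{limits}.

\smallskip
\noindent\textit{The limit $k\to\infty$, $\delta\to0$.} Let $\eta$ be the common value of $U$ and $V$ at $z=0$. On $\{z<0\}$ we have $U>\eta$, so \eqref{mom} gives $\eta^3/2\le\int UVb\le1/(6k)$. Hence $\eta\to0$.

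On $(-1,0)$ we have $W\le1+z$, and $\int_{-1}^0\chi\,dz=\delta(1-\eta)+\eta$. By \eqref{Pz} and \eqref{left},
\begin{equation}\label{P0up}
P(0)\le\sigma+\frac{\delta+\eta}\sigma .
\end{equation}
On $(0,1)$, set $h=1-z-W\chi=2U+W(1-\chi)$. Then $0\le h\le1-z$. Moreover $\int_0^1h\,dz\le3\eta$, since $U\le\eta$ and $\int_0^1(1-\chi)\,dz=(1-\delta)\eta$. Wherever $q\ge P$, equations \eqref{Pz} and \eqref{q} and Proposition \ref{up1} give
\[
(q-P)_z\ge-\frac{zh}q\ge-\frac h{\sigma_*(1-z)} .
\]
If $q(0)>P(0)$, we integrate this from $0$ to the first zero of $q-P$ in $(0,1]$. Splitting the resulting integral at $1-\sqrt\eta$, we obtain in all cases
\begin{equation}\label{P0low}
\sigma_*-P(0)\le\frac1{\sigma_*}\int_0^1\frac h{1-z}\,dz\le\frac{4\sqrt\eta}{\sigma_*}.
\end{equation}
By Theorem \ref{lower}, $\sigma$ stays away from zero. Thus \eqref{P0up}, \eqref{P0low} and $\sigma<\sigma_*$ imply $\sigma\to\sigma_*$, and hence $\lambda\to\sigma_*$.

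\smallskip
\noindent\textit{The limit $\delta\to1$, then $k\to1$.} We have $\lambda=E/(\nu M)$, and $E$ and $M$ are continuous in $\delta\in(0,1]$ by Theorem \ref{known}. It is therefore enough to study this quotient at $\delta=1$. There $\sigma=0$ and $P=z'$, and \eqref{Pz} and \eqref{Weq} become
\begin{equation}\label{d1}
P(z)^2=2\int_z^1sW(s)\,ds\le\nu^2,\qquad W''=W(1-W)-\frac\eps2\big((1-W)^2-z^2\big),
\end{equation}
where primes still denote derivatives in $\xi$. In particular, $\|P\|^2=\int_{-1}^1P\,dz\le2\nu$. Differentiating the second equation gives $W'''=(k-(k+1)W)W'+\eps zP$, and $k-(k+1)W\ge1/k$ by Lemma \ref{W}. Multiplying by $W'$, we find
\[
\|W''\|^2+\frac1k\|W'\|^2\le\eps\|P\|\,\|W'\| .
\]
Hence $\|W'\|\le k\eps\|P\|$, and $\int_{-1}^1|W''|\,dz\le\|W''\|\,\|P\|=O(\eps^{3/2})$ as $k\to1$. Since $0\le W\le\eps$, it follows from \eqref{d1} that $W/\eps\to(1-z^2)/2$ in $L^1(-1,1)$, hence also in $L^2(-1,1)$, and that $P/\sqrt\eps\to(1-z^2)/2$ uniformly. Consequently,
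\[
E=\frac14\int_{-1}^1W^2\,dz\sim\frac{\eps^2}{15},\qquad M=\nu^2\|P\|^2-\frac1k\|W'\|^2\sim\frac23\,\eps^{3/2},
\]
and $E/(\nu M)\to1/10$.
\end{proof}

The estimates carry over to unequal growth rates, for which the sign was found in \cite{MXZ,K2}.

\begin{corollary}
Let $c_{k,d,r}$ be the speed of the monotone front when the reaction term of $v$ in \eqref{model} is multiplied by $r>0$. Then
\[
c_{k,d,r}=\tilde\lambda\,\frac{r-d}{\sqrt{r\max\{d,r\}}}\sqrt{1-\frac1k}\qquad\text{with}\qquad\frac{\min\{1,r\}}{30}<\tilde\lambda\le\max\{1,r\}.
\]
\end{corollary}

\begin{proof}
Write $c=c_{k,d,r}$ and $c_0=c_{k,d/r}$, and divide the second front equation by $r$. The two profiles then solve the same system, except that the coefficients of $(U',V')$ are $(c,c/r)$ for one and $(c_0,c_0)$ for the other. After rescaling $\xi$, Lemma \ref{comparison} can be applied in both directions. It shows that $c_0$ lies between $c$ and $c/r$. We conclude with Theorem \ref{main}.
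\end{proof}

\begin{remark}
Theorem \ref{main} is sharp in its dependence on $k$ and $d$, but we have not found its best constants. The limits \eqref{limits} suggest that $1/10<\lambda(k,d)<\sigma_*$ everywhere, and this remains a conjecture. Nor have we proved that $|c_{k,d}|$ increases with $k$ for fixed $d\ne1$, although it is comparable to an increasing function of $k$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ADD} E. O. Alzahrani, F. A. Davidson and N. Dodds, Travelling waves in near-degenerate bistable competition models, \emph{Math. Model. Nat. Phenom.} 5 (2010), 13--35.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{BDK} G. Bunting, Y. Du and K. Krakowski, Spreading speed revisited: analysis of a free boundary model, \emph{Netw. Heterog. Media} 7 (2012), 583--603.
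\bibitem{CH} C.-C. Chen and L.-C. Hung, A maximum principle for diffusive Lotka-Volterra systems of two competing species, \emph{J. Differential Equations} 261 (2016), 4573--4592.
\bibitem{CW} C.-C. Chen and S.-C. Wang, Propagating direction near the strong-competition borderline in the two-species Lotka-Volterra model, arXiv:2607.03066.
\bibitem{DL} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, \emph{SIAM J. Math. Anal.} 42 (2010), 377--405.
\bibitem{Ga} R. A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, \emph{J. Differential Equations} 44 (1982), 343--364.
\bibitem{Gi} L. Girardin, The effect of random dispersal on competitive exclusion -- a review, \emph{Math. Biosci.} 318 (2019), 108271.
\bibitem{GN} L. Girardin and G. Nadin, Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed, \emph{European J. Appl. Math.} 26 (2015), 521--534.
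\bibitem{GL} J.-S. Guo and Y.-C. Lin, The sign of the wave speed for the Lotka-Volterra competition-diffusion system, \emph{Commun. Pure Appl. Anal.} 12 (2013), 2083--2090.
\bibitem{Ka} Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, \emph{SIAM J. Math. Anal.} 26 (1995), 340--363.
\bibitem{K1} C. Kenne, Complete characterization of the sign of the wave speed in the symmetric Lotka-Volterra system under strong competition, arXiv:2608.16845.
\bibitem{K2} C. Kenne, Monotonicity of the propagation speed with respect to the diffusion in a Lotka-Volterra competition-diffusion system, arXiv:2608.27431.
\bibitem{MHO} M. Ma, Z. Huang and C. Ou, Speed of the traveling wave for the bistable Lotka-Volterra competition model, \emph{Nonlinearity} 32 (2019), 3143--3162.
\bibitem{MXZ} S. Ma, D. Xiao and M. Zhou, Propagation direction of bistable traveling fronts in the Lotka-Volterra competition-diffusion system, arXiv:2608.20795.
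\bibitem{MXZ2} S. Ma, D. Xiao and M. Zhou, Sharp thresholds for linear determinacy and zero wave speed in Lotka-Volterra competition-diffusion systems, arXiv:2610.16748.
\bibitem{NO} K.-I. Nakamura and T. Ogiwara, Propagation speed of traveling waves for diffusive Lotka-Volterra system with strong competition, arXiv:2510.14311.
\bibitem{Ri} E. Risler, Competition between stable equilibria in reaction-diffusion systems: the influence of mobility on dominance, arXiv:1703.02159.
\bibitem{RM} M. Rodrigo and M. Mimura, Exact solutions of reaction-diffusion systems and nonlinear wave equations, \emph{Japan J. Indust. Appl. Math.} 18 (2001), 657--696.
\end{thebibliography}

\appendix
\section{A comparison lemma for speeds}
The following lemma is a standard application of the sliding method \cite{BN}. We prove it in the form that we need.

\begin{lemma}\label{comparison}
Let $k>1$, $\delta>0$ and $\sigma_1,\sigma_2,s_1,s_2\in\R$. Let $(U,V)$ and $(\bar U,\bar V)$ be $C^2$ pairs with the limits and the strict monotonicity required in \eqref{front}. Assume that
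\begin{gather*}
\delta U''-\sigma_1U'+U(1-U-kV)=0\le\delta\bar U''-s_1\bar U'+\bar U(1-\bar U-k\bar V),\\
V''-\sigma_2V'+V(1-V-kU)=0\ge\bar V''-s_2\bar V'+\bar V(1-\bar V-k\bar U).
\end{gather*}
Then $\sigma_1\le s_1$ or $\sigma_2\le s_2$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_1>s_1$ and $\sigma_2>s_2$. Let $(U_\tau,V_\tau)=(U,V)(\cdot-\tau)$ and $y=(U_\tau-\bar U,\ \bar V-V_\tau)$. By the strict monotonicity of $\bar U$ and $\bar V$,
\begin{equation}\label{coop}
\delta y_1''-\sigma_1y_1'+(Ay)_1<0,\qquad y_2''-\sigma_2y_2'+(Ay)_2<0,
\end{equation}
where
\[
A=\begin{pmatrix}1-U_\tau-\bar U-k\bar V&kU_\tau\\ k\bar V&1-V_\tau-\bar V-kU_\tau\end{pmatrix}
\]
has positive off-diagonal entries.

The vector $Ae$ has negative components for $e=(2k,1)$ when both profiles are near $(1,0)$, and for $e=(1,2k)$ when both are near $(0,1)$. Fix $R>0$ so that both unshifted profiles lie in these neighbourhoods for $|\xi|\ge R$. Let $I$ be a compact interval containing $[-R,R]$ and $[\tau-R,\tau+R]$. If $y\ge0$ on $I$, then $y\ge0$ on $\R$. Indeed, $y(\pm\infty)=0$, so otherwise $\min_i y_i/e_i$ would attain a negative minimum on one of the two remaining half-lines. At that point the corresponding index satisfies $y_i'=0$, $y_i''\ge0$ and $(Ay)_i>0$, contrary to \eqref{coop}.

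For large $\tau$, monotonicity gives $y\ge0$ on $[-R,\tau/2]$ and on $[\tau/2,\tau+R]$, hence on $\R$. On the other hand, $y_1(0)<0$ when $-\tau$ is large. So there is a smallest $\tau$ for which $y\ge0$ on $\R$. For this $\tau$, both components of $y$ are positive, since a zero of either would contradict \eqref{coop}. They remain positive on any fixed compact interval when $\tau$ is slightly decreased. By the previous paragraph, $y$ then remains nonnegative on $\R$, which contradicts the minimality of $\tau$.
\end{proof}

\end{document}
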